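\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\title{The Ramsey Number of Fano Plane \\ Versus Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\FF{\mathbb{F}}
\def\BB{\mathcal{B}}
\def\Kn{K_n^{(3)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\maketitle

\begin{abstract}
For $3$-uniform hypergraphs $G$ and $H$, let $R(G,H)$ be the smallest $N$ for which a red $G$ or a blue $H$ appears whenever the triples of an $N$-set are colored red and blue.

Let $\FF$ be the Fano plane and let $\FF^-$ be the Fano plane with one edge removed. It was shown only recently that $R(\Kn,\FF)$ is superpolynomial in $n$, by a lower bound of the form $\exp(c(\log n)^{1+1/36})$.

We prove that $R(\Kn,\FF)\ge R(\Kn,\FF^-)\ge \exp(c\log^2 n/\log\log n)$. For $\FF^-$ this matches an upper bound of Conlon, He, Nie and Post up to the factor $\log\log n$. The same lower bound holds for every Steiner triple system whose Ramsey number is not polynomial. As an application we measure how far a hypergraph of bounded degree can be from being $\FF$-good.
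\end{abstract}

\section{Introduction}
A basic task of Ramsey theory is to decide how the Ramsey number $R(G,H)$ grows when $H$ is fixed and $G$ is large. Here $R(G,H)$ is the smallest $N$ such that each red-blue coloring of the triples of an $N$-set yields a red $G$ or a blue $H$. All our hypergraphs are $3$-uniform, and all logarithms have base $2$.

At a workshop in 2015, Conlon~\cite{Conlon} raised two questions about this function, and the Fano plane $\FF$ is the test case for both. The first asks which hypergraphs $G$ are \emph{$\FF$-good}, that is, satisfy $R(G,\FF)=2v(G)-1$. Balogh, Clemen, Skokan and Wagner~\cite{BCSW} proved that long tight paths are $\FF$-good, and Boyadzhiyska and Lo~\cite{BL} studied paths versus other hypergraphs. The second asks for which $H$ the number $R(\Kn,H)$ is polynomial in $n$. In this paper we work on the second question and then return to the first.

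Call $H$ \emph{iterated tripartite} if it has at most one vertex, or if $V(H)$ can be split into three proper subsets, each inducing an iterated tripartite hypergraph, so that every edge lies inside one of them or meets all three. Erd\H{o}s and Hajnal~\cite{EH} showed that $R(\Kn,H)$ is polynomial for such $H$. The converse was conjectured by Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{CFGHMSVY}, who singled out the Fano plane as a case of particular interest. They proved the conjecture when $H$ has at most two tight components, and Conlon, He, Nie and Post~\cite{CHNP} extended this to five.

These arguments exploit edges of $H$ that share two vertices. They do not reach linear hypergraphs such as $\FF$, or the hypergraph $\FF^-$ obtained by deleting an edge from $\FF$, which is the smallest linear hypergraph that is not iterated tripartite~\cite{CHNP}. The first linear example of superpolynomial growth was found in~\cite{CFGHMSV}; see also~\cite{HNWY}. The conjecture was finally settled by Gishboliner, Hajebi and Li~\cite{GHL}. For a hypergraph with $h$ edges that is not iterated tripartite, their lower bound is $\exp(c_h(\log n)^{1+1/(6h)})$. Applied to $\FF^-$, it gives the exponent $1+1/36$ for both $\FF^-$ and $\FF$.

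We raise this exponent to $2-o(1)$. A hypergraph is \emph{covering} if every pair of its vertices lies in an edge. Every Steiner triple system is covering.

\begin{theorem}\label{main}
There exists $n_0\in\mathbb{N}$ with the following property. Let $H$ be $\FF^-$, or any covering hypergraph that is not iterated tripartite. Then for all $n\ge n_0$,
$$R(\Kn,H)\ge 2^{\,c\log^2 n/\log\log n},\qquad\text{where } c=10^{-5}.$$
In particular, $R(\Kn,\FF)\ge 2^{\,c\log^2 n/\log\log n}$.
\end{theorem}

Thus the Ramsey number of a Steiner triple system is either polynomial or at least $n^{c\log n/\log\log n}$, and $c$ does not depend on the system. Together with an upper bound from~\cite{CHNP}, Theorem~\ref{main} determines the exponent for $\FF^-$.

\begin{theorem}\label{minus}
We have $R(\Kn,\FF^-)=2^{(\log n)^{2-o(1)}}$.
\end{theorem}

For $\FF$ itself we do not prove a matching upper bound. A quasipolynomial one is known~\cite{CHNP}, and we conjecture that the exponent is $2$ for $\FF$ as well.

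Now we return to goodness. Conlon expected that good hypergraphs tend to be poor expanders, in line with Brandt's result~\cite{Brandt} for graphs. To measure how badly goodness can fail, put
$$\rho_H(\Delta)=\limsup_{v(G)\to\infty}\frac{R(G,H)}{v(G)},$$
where $G$ ranges over the connected hypergraphs of maximum degree at most $\Delta$. If all these $G$ were $\FF$-good, then $\rho_\FF(\Delta)$ would equal $2$. In fact it grows faster than any power of $\Delta$.

\begin{theorem}\label{good}
There are constants $c',C>0$ such that for all large $\Delta$,
$$2^{\,c'\log^2\Delta/\log\log\Delta}\le\rho_{\FF^-}(\Delta)\le 2^{\,C\log^2\Delta}
\quad\text{and}\quad
\rho_{\FF^-}(\Delta)\le\rho_{\FF}(\Delta)\le 2^{(\log\Delta)^C}.$$
\end{theorem}

The vertices of our coloring are the leaves of a binary tree, as in the stepping-up lemma~\cite{EHR} and in~\cite{CFGHMSV,HNWY}. The new ingredient is that each node of the tree labels all leaves at random by the points of a very sparse triple system. A blue triple must receive a triple of the system at both nodes where it branches, so its labels there are close together. At every node between these two, its last two vertices must receive labels that are far apart. These demands cannot all be met in a copy of $\FF^-$. On the other hand, a red clique of order $n$ needs highly atypical labels in about $\log n/\log\log n$ generations of branching, and each generation costs a factor $n^{-\Omega(1)}$ per vertex.

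The paper is arranged as follows. Section~\ref{sec:sharp} contains the upper bounds, which show that our results are nearly sharp for $\FF^-$. In Section~\ref{sec:prep} we collect two tools. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, where the two kinds of hypergraph $H$ are treated separately. The lower bound of Theorem~\ref{good} is derived in Section~\ref{sec:good}.

\section{Sharpness}\label{sec:sharp}
The exponent in Theorem~\ref{main} cannot be improved, because of the following result. Combining the two gives Theorem~\ref{minus}.

\begin{theorem}[Conlon--He--Nie--Post \cite{CHNP}]\label{upper}
There exists $C>0$ such that for all large $n$,
$$R(\Kn,\FF^-)\le 2^{\,C\log^2 n}\quad\text{and}\quad R(\Kn,\FF)\le 2^{(\log n)^C}.$$
\end{theorem}

The next lemma transfers these bounds to hypergraphs of bounded degree. Its first half passes from many red cliques to an almost red set. For graphs this step was carried out with containers by Buci\'c, Fox and Pham~\cite{BFP}; we use a standard conditioning argument (see e.g.~\cite{RT}). Dragani\'c and Sudakov~\cite{DS} also bound Ramsey numbers of bounded-degree hypergraphs in terms of cliques, but with a factor $\Delta^{O(\Delta)}$ that would be too large here.

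\begin{lemma}\label{transfer}
Let $H$ have at least one edge, let $m$ be divisible by $4$, and let $R=R(K_m^{(3)},H)$. If $\Delta\ge1$ and $m\ge 10^6\Delta^2\log R$, then $R(G,H)\le 20R^{14}v(G)$ for every $G$ of maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Let $N=20R^{14}v(G)$ and consider a coloring on $N$ vertices with no blue $H$. There are at least $\binom Nm/\binom Rm\ge (N/R)^m$ red cliques of order $m$. Let $(X_1,\ldots,X_m)$ be a uniformly random ordered one. Write $\mathrm{H}$ for entropy and $\mathrm{D}$ for relative entropy, and for $0\le j<m$ put
$$\delta_j=\log N-\mathrm{H}(X_{j+1}\mid X_1,\ldots,X_j).$$
By symmetry $0\le\delta_0\le\delta_1\le\cdots$, and $\sum_j\delta_j\le m\log R$. Hence $\delta_{m/2}\le 2\log R$, and some even $j\le m/2-2$ satisfies $\delta_{j+2}-\delta_j\le 8\log R/m$.

Given $X_1,\ldots,X_j$, let $\pi$ be the conditional law of $(X_{j+1},X_{j+2},X_{j+3})$ and let $\mu$ be its common marginal. The mean of $\mathrm{D}(\pi\|\mu^3)$ is $\delta_{j+1}+\delta_{j+2}-2\delta_j\le 16\log R/m$, and the mean of $\log N-\mathrm{H}(\mu)$ is $\delta_j\le 2\log R$. By Markov's inequality we can fix $X_1,\ldots,X_j$ so that
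$$\mathrm{D}(\pi\|\mu^3)\le\frac{48\log R}{m}\quad\text{and}\quad\sum_x\mu(x)\log(N\mu(x))\le 6\log R.$$
Since $\pi$ gives no mass to blue triples, their $\mu^3$-measure $\beta$ satisfies $\beta\le-\log(1-\beta)\le \mathrm{D}(\pi\|\mu^3)$. The negative terms of the second sum add up to at least $-1$, so the vertices with $\mu(x)>R^{14}/N$ have total mass at most $1/2$. Let $\nu$ be $\mu$ conditioned on the other vertices. Then $\nu(x)\le 1/(10v(G))$ for all $x$, and the blue triples have $\nu^3$-measure at most $8\beta\le 1/(2000\Delta^2)$.

Call a pair $xy$ \emph{bad} if $\nu\{z: xyz\text{ is blue}\}>1/(10\Delta)$, and call a vertex $x$ \emph{bad} if $\nu\{y: xy\text{ is bad}\}>1/(20\Delta)$. By Markov's inequality the bad vertices have measure at most $1/10$. We embed $G$ vertex by vertex, using no bad vertex and mapping no pair inside an edge of $G$ to a bad pair. At each step we must avoid four sets: the used vertices, the bad vertices, the bad partners of at most $2\Delta$ embedded neighbors, and the vertices forming a blue triple with one of at most $\Delta$ embedded pairs. Each of these sets has measure at most $1/10$, so we obtain a red $G$.
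\end{proof}

For large $\Delta$, Theorem~\ref{upper} allows us to apply Lemma~\ref{transfer} to $\FF^-$ and $\FF$ with $m=4\Delta^3$. This gives the two upper bounds in Theorem~\ref{good}. The inequality $\rho_{\FF^-}(\Delta)\le\rho_\FF(\Delta)$ holds because $\FF^-\subseteq\FF$.

\section{Preparations}\label{sec:prep}
We first construct the triple system that supplies the labels. The proof is the usual deletion argument.

\begin{lemma}\label{system}
For every large $q$ there is a set $S\subseteq[q]^3$ of ordered triples, each with three distinct entries, such that the following hold.
\begin{itemize}
\item[(S1)] If $\alpha,\beta,\gamma\in[q]$ are distinct and $T_1,T_2,T_3\in S$ contain $\{\alpha,\beta\}$, $\{\beta,\gamma\}$, $\{\gamma,\alpha\}$ respectively, then $T_1=T_2=T_3$.
\item[(S2)] Every element of $[q]$ lies in at most $6q^{1/8}$ triples of $S$.
\item[(S3)] If $A,B,C\subseteq[q]$ each have size at least $q^{47/48}$, then $S$ meets $A\times B\times C$.
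\end{itemize}
\end{lemma}

\begin{proof}
Select each ordered triple of distinct elements independently with probability $p=q^{-15/8}$. An element lies in at most $3q^{1/8}$ selected triples in expectation, so by Chernoff's bound (S2) holds with high probability. For $A,B,C$ as in (S3), the expected number of selected triples in $A\times B\times C$ is at least $q^{17/16}/2$. The probability that there are fewer than $q$ is at most $\exp(-q^{17/16}/16)$. There are at most $8^q$ choices for the three sets, so with high probability each such product contains at least $q$ selected triples.

The expected number of pairs of selected triples sharing at least two elements is $O(q^4p^2)=O(q^{1/4})$. The expected number of sets of three selected triples spanning six elements is $O(q^6p^3)=O(q^{3/8})$. Hence we can destroy all these configurations by deleting fewer than $q$ triples. The remaining set $S$ satisfies (S2) and (S3).

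Let $T_1,T_2,T_3$ be as in (S1). If they were distinct, they would span exactly six elements. So two of them coincide. That triple contains $\alpha,\beta,\gamma$, so it shares two elements with the third triple and equals it.
\end{proof}

\begin{definition}
Two elements $\alpha,\beta\in[q]$ are \emph{close} if there are triples $T,T'\in S$, possibly equal, which have a common element and satisfy $\alpha\in T$ and $\beta\in T'$.
\end{definition}

By (S2), every element is close to at most $(18q^{1/8})^2=324q^{1/4}$ elements. We will need (S3) in two coordinates at once.

\begin{lemma}\label{square}
If $A,B,C\subseteq[q]^2$ each have size at least $2q^{2-1/48}$, then there are $(\alpha_1,\alpha_2)\in A$, $(\beta_1,\beta_2)\in B$ and $(\gamma_1,\gamma_2)\in C$ with $(\alpha_i,\beta_i,\gamma_i)\in S$ for $i=1,2$.
\end{lemma}

\begin{proof}
In each of the three sets, at least $q^{47/48}$ first coordinates have a fiber of size at least $q^{47/48}$. Apply (S3) to these first coordinates to find $(\alpha_1,\beta_1,\gamma_1)$, and then apply it to the three fibers.
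\end{proof}

Next, consider the complete binary tree of depth $D$. Its nodes are the binary strings of length at most $D$, and its set of leaves $V=\{0,1\}^D$ is ordered lexicographically. A leaf is \emph{below} an internal node $v$ if it begins with $v$. The leaves beginning with $v0$ form the \emph{left branch} of $v$, and those beginning with $v1$ form the \emph{right branch}. For a set $A$ of at least two leaves, $\bigwedge A$ denotes their lowest common ancestor; note that $A$ meets both of its branches. We write $x\wedge z$ for $\bigwedge\{x,z\}$.

\begin{definition}
A \emph{$0$-cluster} is any set of $q^2$ leaves. An \emph{$(i+1)$-cluster} is the union of two $i$-clusters, one in each branch of some node.
\end{definition}

\begin{lemma}\label{cluster}
Every set $I$ of at least $(2D)^iq^2$ leaves contains an $i$-cluster.
\end{lemma}

\begin{proof}
This is clear for $i=0$, so let $i\ge1$. Walk from the root to a leaf, always entering a branch that contains at least as much of $I$ as the other one. If each of the $D$ abandoned branches contained fewer than $|I|/(2D)$ elements of $I$, then more than $|I|/2\ge 1$ elements would remain at the final leaf, which is impossible. So both branches of some node contain at least $|I|/(2D)$ elements of $I$, and we finish by induction.
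\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
\subsection{Set up of the proof}
Let $n$ be sufficiently large, put $\ell=\log n$, and set
$$q=\lfloor n^{1/4}\rfloor,\qquad h=2\left\lfloor\frac{\ell}{12\log\ell}\right\rfloor,\qquad D=\left\lfloor\frac{\ell^2}{20000\log\ell}\right\rfloor.$$
We have $(2D)^h\le\ell^{2h}\le n^{1/3}$ and $h\log q=(1+o(1))\ell^2/(24\log\ell)$. Therefore
\begin{equation}\label{param}
(2D)^hq^2\le n\qquad\text{and}\qquad D<\frac{h\log q}{800}.
\end{equation}
Fix $S$ as in Lemma~\ref{system}. For every internal node $v$ of the tree of depth $D$, take a labeling $\lambda_v:V\to[q]$ of all the leaves. For a triple $e=\{y<x<z\}$ of leaves, write $\lambda_v(e)=(\lambda_v(y),\lambda_v(x),\lambda_v(z))$.

\begin{definition}\label{blue}
The hypergraph $\BB$ has vertex set $V$. A triple $e=\{y<x<z\}$ with $u=y\wedge x$ and $w=x\wedge z$ is an edge of $\BB$ if
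\begin{itemize}
\item[(B1)] $u$ is a proper ancestor of $w$,
\item[(B2)] $\lambda_u(e)\in S$ and $\lambda_w(e)\in S$, and
\item[(B3)] $\lambda_v(x)$ and $\lambda_v(z)$ are not close for any node $v$ strictly between $u$ and $w$.
\end{itemize}
We call $u$ the \emph{top} and $w$ the \emph{bottom} of $e$, and we call $y,x,z$ its first, second and third vertex.
\end{definition}

We color the edges of $\BB$ blue and all other triples red. In Subsections~\ref{sub:cover} and~\ref{sub:minus} we show that there is no blue $H$, whatever the labelings are. In Subsection~\ref{sub:red} we show that for suitable labelings there is no red $\Kn$. Then $R(\Kn,H)>2^D$, which proves the theorem.

Let $E_v$ be the set of edges of $\BB$ whose top or bottom is $v$. Say that two vertices $x,z$ are \emph{linked at $v$} if there are intersecting edges $e,e'\in E_v$, possibly equal, with $x\in e$ and $z\in e'$. The next lemma contains everything we need about the local structure of $\BB$.

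\begin{lemma}\label{rules}
Let $v$ be an internal node.
\begin{itemize}
\item[(a)] If an edge $e$ contains a vertex from each branch of $v$, then $e\in E_v$. The remaining vertex of $e$ either lies in the right branch of $v$, or is not below $v$ and is the first vertex of $e$.
\item[(b)] If two vertices of an edge lie in the same branch of $v$ and are linked at $v$, then the remaining vertex is below $v$.
\item[(c)] If $a,b,c$ are distinct vertices and $e_1,e_2,e_3\in E_v$ contain $\{a,b\}$, $\{b,c\}$, $\{c,a\}$ respectively, then $\lambda_v(e_1)=\lambda_v(e_2)=\lambda_v(e_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e=\{y<x<z\}$ have top $u$ and bottom $w$. By (B1), $y\wedge x=y\wedge z=u$, the vertices $x,z$ lie in the right branch of $u$, and $y$ is not below $w$. This gives (a).

For (b), suppose the remaining vertex is not below $v$. Then the two given vertices are $x$ and $z$, and $v$ lies strictly between $u$ and $w$. As $x$ and $z$ are linked at $v$, (B2) shows that $\lambda_v(x)$ and $\lambda_v(z)$ are close. This contradicts (B3).

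For (c), note that $\lambda_v(e_i)\in S$ has distinct entries for each $i$. So $\lambda_v(a),\lambda_v(b),\lambda_v(c)$ are distinct, and (S1) applies.
\end{proof}

In particular, by (a), no edge has two vertices in the left branch of a node and one in its right branch. Also, if $\lambda_v(e)=\lambda_v(f)\in S$, then a vertex of $e\cap f$ has the same position in $e$ as in $f$.

\subsection{The covering case}\label{sub:cover}

\begin{lemma}\label{covering}
Every covering subhypergraph $H$ of $\BB$ is iterated tripartite.
\end{lemma}

\begin{proof}
We use induction on $v(H)$ and may assume $v(H)\ge2$. Let $P$ and $Q$ be the parts of $V(H)$ in the left and the right branch of $\bigwedge V(H)$. A pair from $P\times Q$ lies in an edge of $H$, whose remaining vertex is in $Q$ by Lemma~\ref{rules}(a). So $|Q|\ge2$. Let $Q_1$ and $Q_2$ be the parts of $Q$ in the left and the right branch of $w=\bigwedge Q$. No vertex of $P$ is below $w$.

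Every pair from $Q_1\times Q_2$ lies in an edge of $E_w$. Hence any two vertices of $Q_1$ are linked at $w$, and so are any two vertices of $Q_2$. By Lemma~\ref{rules}(b), no edge has one vertex in $P$ and two in the same $Q_i$. Thus every edge of $H$ that meets both $P$ and $Q$ has one vertex in each of $P,Q_1,Q_2$, and belongs to $E_w$.

Suppose that an edge $e$ of $H$ inside $Q$ meets both $Q_1$ and $Q_2$. Then $e\in E_w$ and $e=\{x,z,z'\}$ with $x\in Q_1$ and $z,z'\in Q_2$. Take $p\in P$ and edges $f\supseteq\{p,x\}$ and $g\supseteq\{p,z\}$ of $H$. Both belong to $E_w$, so Lemma~\ref{rules}(c) applied to $p,x,z$ gives $\lambda_w(e)=\lambda_w(f)$. But $x$ is the first vertex of $e$ and the second vertex of $f$, a contradiction.

Therefore every edge of $H$ lies inside one of $P,Q_1,Q_2$ or meets all three. It follows that each of these sets induces a covering hypergraph, which is iterated tripartite by induction.
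\end{proof}

\subsection{The case of the Fano plane minus an edge}\label{sub:minus}
Let $K$ be the set of four vertices of $\FF^-$ outside the deleted edge. Each pair in $K$ lies in exactly one edge, and we call the remaining vertex of that edge the \emph{tip} of the pair. Complementary pairs of $K$ have the same tip, and the three tips are the vertices of the deleted edge.

\begin{lemma}\label{nominus}
There is no copy of $\FF^-$ in $\BB$, even if some of the three tips are allowed to coincide.
\end{lemma}

\begin{proof}
Suppose there is one, and let $v=\bigwedge K$. The edges through the pairs of $K$ separated by $v$ belong to $E_v$. So two vertices of $K$ in the same branch of $v$ are linked at $v$, and by Lemma~\ref{rules}(b) their tip is below $v$.

\medskip\noindent
\emph{Case 1: the left branch of $v$ contains two vertices $s,t$ of $K$.}
Their tip $a$ is below $v$, so it lies in the left branch. Let $s',t'$ be the other two vertices of $K$. Their tip is also $a$, so by Lemma~\ref{rules}(a) they are not separated by $v$. Since $K$ meets the right branch, both $s'$ and $t'$ lie there.

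Hence $E_v$ contains $\{a,s',t'\}$ and the four edges through $ss'$, $st'$, $ts'$ and $tt'$. Apply Lemma~\ref{rules}(c) to $s,s',t'$ and to $t,s',t'$. It shows that $\lambda_v$ maps all five edges to the same triple of $S$, whose entries are $\lambda_v(s),\lambda_v(s'),\lambda_v(t')$ in some order. Let $b$ be the common tip of $ss'$ and $tt'$. The edge $\{s,s',b\}$ gives $\lambda_v(b)=\lambda_v(t')$. This is impossible, because $\{t,t',b\}\in E_v$.

\medskip\noindent
\emph{Case 2: the left branch of $v$ contains exactly one vertex $x$ of $K$.}
Let $z_1,z_2,z_3$ be the other vertices of $K$. For $\{i,j,k\}=\{1,2,3\}$, write the six edges as
$$f_i=\{x,z_i,a_i\}\qquad\text{and}\qquad e_i=\{a_i,z_j,z_k\}.$$
Each $a_i$ is below $v$, and by Lemma~\ref{rules}(a) for $f_i$ it lies in the right branch. So $x$ is the first vertex of every $f_i$.

Let $u=\bigwedge\{z_1,z_2,z_3\}$, and choose the numbering so that $u$ separates $z_1$ from $z_2$ and $z_3$. The vertex $x$ is not below $u$. The edges $e_2$ and $e_3$ belong to $E_u$ and meet in $z_1$. Therefore each of the pairs $z_2z_3$, $a_2z_2$ and $a_3z_3$ is linked at $u$. By Lemma~\ref{rules}(b) for $e_1$, the vertex $a_1$ is below $u$.

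We claim that neither $a_2$ nor $a_3$ is below $u$. By symmetry it is enough to consider $a_2$, so suppose it is below $u$. By Lemma~\ref{rules}(a) for $e_2$, it lies in the right branch of $u$. By Lemma~\ref{rules}(b) for $f_2$, the vertex $z_2$ lies in the other branch. So $z_2,z_3$ lie in the left branch and $z_1$ lies in the right branch. Then $a_1$ lies in the left branch too. Now $f_1,f_2,e_2\in E_u$, and Lemma~\ref{rules}(c) applied to $x,z_1,a_2$ gives $\lambda_u(f_1)=\lambda_u(f_2)$. The third vertices of $f_1$ and $f_2$ are $z_1$ and $a_2$, so $\lambda_u(z_1)=\lambda_u(a_2)$. But both vertices lie in $e_2\in E_u$. This contradiction proves the claim.

By the claim and Lemma~\ref{rules}(a), $a_i$ is the first vertex of $e_i$ for $i=2,3$. The top $r_i$ of $e_i$ is a proper ancestor of $u$, with $a_i$ in its left branch and $z_1,z_2,z_3$ in its right branch. Hence $e_i,f_i\in E_{r_i}$. By symmetry we may assume that $r_3$ equals $r_2$ or is an ancestor of it. The edges $e_2$ and $f_2$ meet in $a_2$, so $z_1$ and $z_2$ are linked at $r_2$. By Lemma~\ref{rules}(b) for $e_3$, the vertex $a_3$ is below $r_2$, and thus $r_3=r_2$.

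Now $f_2,e_2,f_3\in E_{r_2}$, and Lemma~\ref{rules}(c) applied to $x,a_2,z_3$ gives $\lambda_{r_2}(f_2)=\lambda_{r_2}(e_2)$. But $a_2$ is the first vertex of $e_2$ and is not the first vertex of $f_2$, a contradiction.
\end{proof}

\subsection{Red cliques}\label{sub:red}
From now on, all the values $\lambda_v(x)$ are independent and uniform in $[q]$.

\begin{lemma}\label{step}
Let $u$ be a node and let $w$ be an internal node beginning with $u1$. Let $Y$ be a subset of the left branch of $u$, and let $X$ and $Z$ be subsets of the left and the right branch of $w$, with $|Y|=|X|=|Z|=m\ge q^2$. The event that $\BB$ has no edge in $Y\times X\times Z$ depends only on the labelings at the nodes of the path from $u$ to $w$, and its probability is at most $q^{-m/100}$.
\end{lemma}

\begin{proof}
Every triple of $Y\times X\times Z$ satisfies (B1) with these $u$ and $w$, so the first assertion is clear. Reveal $\lambda_u$ and $\lambda_w$, and let $M$ be a maximal family of vertex-disjoint triples of $Y\times X\times Z$ satisfying (B2).

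Suppose $|M|<m/2$. The uncovered parts of $Y$, $X$ and $Z$ have more than $m/2$ vertices each, and no triple in their product satisfies (B2). By Lemma~\ref{square}, the map $(\lambda_u,\lambda_w)$ sends one of these parts into a subset of $[q]^2$ of size less than $2q^{2-1/48}$. A union bound over the part and the subset shows that this happens with probability at most
$$3\cdot2^m\cdot2^{q^2}\cdot\big(2q^{-1/48}\big)^{m/2}\le 3\cdot 32^{m/2}q^{-m/96}\le\frac12\,q^{-m/100}.$$

Suppose now that $|M|\ge m/2$, and reveal the labelings at the fewer than $D$ nodes strictly between $u$ and $w$. A given triple of $M$ violates (B3) with probability at most $324Dq^{-3/4}\le q^{-1/2}$. These events are independent, because the triples are disjoint. So all triples of $M$ violate (B3) with probability at most $q^{-m/4}\le\frac12q^{-m/100}$.
\end{proof}

\begin{lemma}\label{nored}
There are labelings for which every set of $n$ vertices contains an edge of $\BB$.
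\end{lemma}

\begin{proof}
By \eqref{param} and Lemma~\ref{cluster}, it suffices to show that with positive probability every $h$-cluster contains an edge. Fix an $h$-cluster $J$. For each even $i$ with $0\le i\le h-2$, the definition of a cluster splits $J$ into $2^i$ clusters $C$, each an $(h-i)$-cluster.

For every such $C$, let $C_0$ and $C_1$ be its halves in the left and the right branch of $u_C=\bigwedge C$. Let $X_C$ and $Z_C$ be the halves of $C_1$ in the two branches of $w_C=\bigwedge C_1$, and fix $Y_C\subseteq C_0$ of size $|C|/4$. These three sets have size $|C|/4\ge q^2$, so Lemma~\ref{step} applies to them.

The paths from $u_C$ to $w_C$ have no nodes in common. Indeed, two disjoint clusters of our collection lie in different branches of some node. If instead $C'\subsetneq C$, then $C'$ lies in $C_0$, $X_C$ or $Z_C$, so its path lies in the subtree of $u_C0$, $w_C0$ or $w_C1$. The path of $C$ meets none of these subtrees.

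Hence the events of Lemma~\ref{step} for the different clusters $C$ are independent. There are $h/2$ values of $i$, and for each of them the numbers $|C|/4$ add up to $|J|/4$. So $J$ contains no edge with probability at most $q^{-h|J|/800}$. All $h$-clusters have the same size, and there are at most $2^{D|J|}$ of them. By \eqref{param}, $2^{D|J|}q^{-h|J|/800}<1$.
\end{proof}

Lemmas~\ref{covering}, \ref{nominus} and~\ref{nored} give $R(\Kn,H)>2^D\ge 2^{c\ell^2/\log\ell}$ for every $H$ in Theorem~\ref{main}. The statement about $\FF$ follows from $\FF^-\subseteq\FF$. \qed

\section{Proof of Theorem~\ref{good}}\label{sec:good}
Only the lower bound on $\rho_{\FF^-}(\Delta)$ remains. Following the idea of Brandt~\cite{Brandt}, we show that a random hypergraph does not fit into the red part of a blow-up.

Let $\Delta$ be large, let $n=\lfloor\Delta^{1/7}\rfloor$, and take $D$ and $\BB$ as in Lemma~\ref{nored}. Let $N$ be large in terms of $\Delta$. Replace each vertex of $\BB$ by a class of $\lfloor N/n^2\rfloor$ vertices. Color a triple blue if it meets three classes forming an edge of $\BB$, and red otherwise. The only pairs of $\FF^-$ that lie in no edge are the pairs of tips, so by Lemma~\ref{nominus} there is no blue $\FF^-$. It suffices to find a connected $G$ on $[N]$, of maximum degree at most $\Delta$, that has no red copy. Letting $N\to\infty$ then gives
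$$\rho_{\FF^-}(\Delta)\ge 2^D/n^2\ge 2^{\,c'\log^2\Delta/\log\log\Delta}.$$

Call a map $\varphi:[N]\to V(\BB)$ \emph{spread} if each of its fibers has size at most $N/n^2$. A red copy of $G$ would give a spread map that sends no edge of $G$ to an edge of $\BB$. Fix a spread $\varphi$ and pick $n$ elements of $[N]$ independently and uniformly at random. With probability at least $1/2$ their images are distinct, and then the images contain an edge of $\BB$. So three random elements are sent to an edge with probability at least $1/(2\binom n3)\ge 3/n^3$. Hence $\varphi$ sends at least $N^3/(2n^3)$ triples of $[N]$ to edges of $\BB$.

Let $d=16n^3D$, and let $G_0$ contain each triple of $[N]$ independently with probability $d/N^2$. In expectation, $\varphi$ sends at least $8DN$ edges of $G_0$ to edges of $\BB$. By Chernoff's bound, it sends fewer than $4DN$ with probability at most $e^{-DN}$. There are at most $2^{DN}$ maps $\varphi$, so with high probability every spread map sends at least $4DN$ edges of $G_0$ to edges of $\BB$.

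Delete every edge of $G_0$ that contains a vertex of degree larger than $\Delta-3$. Given that a triple is an edge, each of its vertices lies in at most $d/2$ other edges in expectation. By Markov's inequality, the expected number of deleted edges is at most
$$\frac{dN}{6}\cdot3\cdot\frac{d}{2(\Delta-3)}=\frac{64n^6D}{\Delta-3}\cdot DN\le DN.$$
So with probability at least $3/4$ we delete fewer than $4DN$ edges. Fix a $G_0$ with both properties, carry out the deletion, and add a tight path through all $N$ vertices. The resulting hypergraph $G$ is connected and has maximum degree at most $\Delta$, and every spread map sends one of its edges to an edge of $\BB$. Therefore $G$ has no red copy. \qed

\end{document}
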